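\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\non}{\nonumber}
\allowdisplaybreaks

\title{Radiative return at $B$-factories:\\
FSR for muon pair production at third order and to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The muon pair spectrum calibrates the radiative return, and its final-state
radiation (FSR) has so far been included exactly only at first order. We treat
FSR to all orders for $m_\mu^2\ll Q^2\ll s$, inclusively in the muon angles and
the FSR photons. In quenched QED the muon mass logarithms cancel at every order.
The correction factor equals the $R$-ratio divided by $1+2\gamma_T'(1)$, where
$\gamma_T(N)$ is the time-like valence anomalous dimension. We evaluate it in
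closed form through third order,
$K=1+2.78987\,(\alpha/\pi)-0.27863\,(\alpha/\pi)^2-1.5203\,(\alpha/\pi)^3$.
At second order we also give the electron pair contribution and the result for
events with exactly two muons.
\end{abstract}

\section{Introduction}

The radiative return gives access to $R$ over a wide range of energies at a
collider of fixed energy $\sqrt s$~\cite{BKM}. Muon pairs provide its
normalization. Their invariant mass squared $Q^2$ is lowered both by
initial-state radiation (ISR) and by FSR, so both have to be controlled.

Czy\.z, Grzeli\'nska, K\"uhn and Rodrigo~\cite{CGKR} calculated the two-step
process $e^+e^-\to\gamma\gamma^*(\to\mu^+\mu^-)$ with first-order corrections to
the decay of the virtual photon, and implemented it in PHOKHARA. At
$B$-factories they found an effect of about 1\% without angular cuts, and up to
10\% with cuts. The next-to-leading order (NLO) calculation was completed
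in~\cite{Camp}. It has recently been matched to a parton shower~\cite{BY} and to
soft-photon resummation~\cite{Dave}. At next-to-next-to-leading order (NNLO) the
initial-state corrections are now available~\cite{Fang}; the final-state
corrections are not part of that calculation.

Outside the radiative return, second-order FSR is known numerically for
$e^+e^-\to\mu^+\mu^-$ (see~\cite{RMC}). The massless NNLO coefficient functions
for the mass of a hadron pair have just appeared~\cite{dihad}. Together with the
fragmentation functions of~\cite{MN,MM} they would offer another route to the
second order. We know of no third-order result for the pair mass spectrum.

The purpose of this paper is to determine the FSR correction to the two-step
process at all orders, non-logarithmic terms included, in the region
$m^2\ll Q^2\ll s$, where $m=m_\mu$. There ISR produces virtual photons with a
scale-invariant mass spectrum. FSR then moves almost as many events into a bin
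of $\ln Q^2$ as it removes, and the imbalance is fixed by an anomalous
dimension. No multi-photon phase space has to be integrated.

The method is related to work on energy correlators and small-radius
jets~\cite{DMZ,LMZ}. There a sum rule also replaces a direct calculation, and a
scale that depends on the momentum fraction also produces derivatives of
anomalous dimensions. To our knowledge the application to FSR,
Eq.~(\ref{main}), and the coefficients derived from it are new.

The paper is organized as follows. The all-order formula is derived in
Section~2 and evaluated through third order in Section~3. Section~4 contains
tests, among them a comparison with~\cite{CGKR}. Lepton pairs and vacuum
polarization are added in Section~5, where the size of the corrections is
discussed. Section~6 gives our conclusions.

\section{FSR for muons to all orders}

We consider the gauge-invariant set of contributions in which the initial and
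the final state are connected by a single photon, of virtuality $s'$. Cuts may
be applied to the ISR photons. The decay of the virtual photon is integrated
over at fixed $Q^2$. Its tensor is then proportional to the transverse
projector, and the cross section factorizes exactly:
\begin{equation}
\frac{d\sigma}{ds'\,dz}=\frac{W(s')}{s'}\,f(z,s')\,,\qquad z=\frac{Q^2}{s'}\,,
\qquad \int_0^1dz\,f(z,s')=R(s')\,.
\label{def}
\end{equation}
Here $R$ is the $R$-ratio for muons, and $W$ contains ISR and the photon
propagator. It follows that
\begin{equation}
Q^2\frac{d\sigma}{dQ^2}=\int_0^1dz\;W(Q^2/z)\,f(z,Q^2/z)\,.
\label{conv}
\end{equation}
For one ISR photon with $|\cos\theta_\gamma|<c_0$, and with $x=s'/s$,
\begin{equation}
W(s')=\frac{4\alpha^3}{3s}\left[\frac{1+x^2}{1-x}\ln\frac{1+c_0}{1-c_0}
-(1-x)c_0\right].
\end{equation}
Without an angular cut the bracket becomes $[\ln(s/m_e^2)-1](1+x^2)/(1-x)$. We
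require a hard ISR photon, so $W$ vanishes above some $x_{\max}<1$. In both
cases $W(s')=W(0)[1+O(s'/s)]$. Provided that $f$ is integrable at $z=0$, as we
discuss below,
\begin{equation}
Q^2\frac{d\sigma}{dQ^2}=W(Q^2)\,K\,,\qquad K=\int_0^1dz\,f(z,Q^2/z)\,,
\label{K}
\end{equation}
up to powers of $Q^2/s$. The factor $K$ differs from $R$ only in that $Q^2$,
rather than $s'$, is held fixed in the integral.

Until Section~5 we work in quenched QED. This means that we keep all cuts of
the current correlator with one muon loop and any number of photons. The
coupling $a=\alpha/\pi$ then does not run.

From order $a^2$ on, some of these cuts contain more than two muons, through the
interference of identical particles. Such events need a definition of $Q^2$. In
the rest frame of the virtual photon, choose a plane through the origin at
random among those for which the net muon charge $q$ on one side is not zero.
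Every pair $i,j$ separated by the plane enters the spectrum at its own invariant
mass, with weight $-q_iq_j/q^2$. The weights are bounded and add up to one in
each event, so Eq.~(\ref{def}) holds. An event with two muons is counted once,
as usual. The alternative of rejecting additional muons is treated in Section~5.

For $m^2\ll Q^2$ we use the collinear factorization of final-state mass
singularities~\cite{CSS,MN}, in the form appropriate to a pair
mass~\cite{SV}. Two properties of the weights matter here.

First, a pair inside a jet of opening angle $\theta$ is separated by a fraction
$O(\theta)$ of the planes. Its contribution is therefore power suppressed.

Second, for a plane that cuts no jet, $q$ depends only on the net charges of the
jets, and the weight is linear in $q_i$ and in $q_j$. Each hard muon thus
fragments through the valence function $D_{\mu^-\to\mu^-}-D_{\mu^-\to\mu^+}$,
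and $Q^2$ is multiplied by the two momentum fractions.

With $\cL=\ln(s'/m^2)$, the Mellin moments therefore take the form
\begin{equation}
F(N,\cL)\equiv\int_0^1dz\,z^{N-1}f(z,s')=c(N)\,d(N)^2\,e^{2\gamma_T(N)\cL}\,.
\label{fact}
\end{equation}
Here $c$ is the massless coefficient function at the scale $s'$, and $d$ is the
fragmentation function at the scale $m^2$. The exponent
$\gamma_T(N)=\int_0^1dz\,z^{N-1}P_T^-(z)$ is the moment of the time-like valence
kernel for evolution in $\ln\mu^2$. Charge conservation gives $\gamma_T(1)=0$.

We also need the behaviour at small $z$. It can be reached only if a muon is
soft or if the observed pair is collinear. A soft muon pair, or a collinear pair
that forms a neutral jet, contributes at leading power only if it comes from a
single photon in both the amplitude and its conjugate. That requires a second
muon loop, which is absent. Other configurations with soft fermions are power
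suppressed. A pair inside a charged jet is suppressed by its weight.

At each order the region $z<z_0$ therefore contributes a positive power of
$z_0$, up to logarithms. This justifies Eq.~(\ref{K}) and shows that $F$ is
analytic near $N=1$. It also shows that the region $Q^2\sim m^2$, where
Eq.~(\ref{fact}) fails, drops out of the sum rule~(\ref{def}). Hence
$F(1,\cL)=R$, the $R$-ratio of the massless theory.

Now let $L=\ln(Q^2/m^2)$, so that $\cL=L-\ln z$ in Eq.~(\ref{K}). At each order
$f$ is a polynomial in $\cL$, and its Taylor expansion about $L$ terminates.
Each factor $\ln z$ acts as a derivative with respect to $N$:
\begin{equation}
K=\sum_{n\ge0}\frac{(-1)^n}{n!}\,\partial_N^n\,\partial_\cL^n\,F(N,\cL)
\Big|_{N=1,\ \cL=L}\,.
\label{taylor}
\end{equation}
By Eq.~(\ref{fact}), $\partial_\cL^nF=(2\gamma_T)^nF$. Since $\gamma_T(1)=0$,
each of the $n$ derivatives $\partial_N$ must act on a different factor
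$\gamma_T$. This can happen in $n!$ ways, so the $n$-th term equals
$[-2\gamma_T'(1)]^nR$. Summing the series, we obtain
\begin{equation}
\boxed{\;K=\frac{R}{1+2\gamma_T'(1)}\;}
\label{main}
\end{equation}
to all orders in $a$, up to powers of $m^2/Q^2$. All logarithms of the muon mass
have cancelled. The functions $c(N)$ and $d(N)$, which are unknown beyond second
order, enter only through $c(1)d(1)^2=R$.

We have not included the interference between photons emitted from the initial
and the final state, nor the exchange of more than one photon between the two
lepton lines. These form separate gauge-invariant sets. Events in which the only
hard photon comes from FSR are excluded by the requirement $x<x_{\max}$.

\section{The FSR correction through third order}

The quenched $R$-ratio is~\cite{Rratio}
\begin{equation}
R=1+\tfrac34a-\tfrac3{32}a^2-\tfrac{69}{128}a^3+O(a^4)\,.
\label{R}
\end{equation}
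For the slope we use reciprocity~\cite{DMS,BK}, which has been confirmed through
three loops~\cite{MMV,CYZZ}. It expresses the time-like and the space-like
anomalous dimension through one function $\hat\gamma$:
\begin{equation}
\gamma_T(N)=-\tfrac12\hat\gamma\big(N+\gamma_T(N)\big)\,,\qquad
\gamma_S(N)=-\tfrac12\hat\gamma\big(N-\gamma_S(N)\big)\,.
\label{recip}
\end{equation}
Differentiating at $N=1$ gives $\gamma_T'(1)=-\kappa/(1+\kappa)$, with
$\kappa=\hat\gamma'(1)/2$. Therefore
\begin{equation}
K=R\,\frac{1+\kappa}{1-\kappa}=R\,\big[1-2\gamma_S'(1)\big]\,.
\label{Kkappa}
\end{equation}

Ji, Manashov and Moch~\cite{JMM} have written the three-loop result
of~\cite{MVV} in a form that suits our purpose. We take the abelian part of their
Eqs.~(42)--(46), that is the terms $C_F/N_c^{n-1}$ at $n$ loops, with $C_F\to1$
and $1/N_c\to-2$. Write $\hat\gamma=\sum_n(a/4)^n\hat\gamma_n$, and define
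\begin{equation}
\xi=\frac1{N(N+1)}\,,\qquad \bar\tau=1-\tau\,,\qquad
\av{G}=\int_0^1\frac{d\tau}{\bar\tau^2}\;2\cQ_N\,G(\tau)\,,
\end{equation}
where $\cQ_N$ is the Legendre function of the second kind with argument
$(1+\tau)/\bar\tau$. With $S_1=\psi(N+1)-\psi(1)$, the valence (odd $N$)
combination is
\begin{align}
\hat\gamma_1&=8S_1-6-4\xi\,,\non\\
\hat\gamma_2&=24\zeta_2-48\zeta_3-3
+\av{32H_{11}+16H_{01}+(16/\tau+16\tau-4)H_1}\,,\non\\
\tfrac1{32}\hat\gamma_3&=15\zeta_5+2\zeta_2\zeta_3-9\zeta_4-\tfrac{17}4\zeta_3
-\tfrac98\zeta_2-\tfrac{29}{32}
+\Big\langle G_0+\frac{\bar\tau}{\tau}G_--\bar\tau G_+\Big\rangle\,.
\label{ghat}
\end{align}
The $H_v(\tau)$ are harmonic polylogarithms~\cite{RV}, labelled by words $v$ in
the letters 0 and 1. They obey $H_{0v}'=H_v/\tau$ and $H_{1v}'=H_v/\bar\tau$,
with $H_\emptyset=1$ and $H_0=\ln\tau$. The three-loop kernels are
\begin{align}
G_0={}&H_{0001}-H_{0010}+2H_{0011}+H_{0101}-H_{0110}-H_{0111}+2H_{1001}
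-5H_{1010}-H_{1011}\non\\
&-2H_{1101}+H_{1110}-2H_{1111}+\tfrac32H_{001}-\tfrac92H_{010}-\tfrac12H_{011}
-\tfrac12H_{101}-H_{111}\non\\
&+(\tfrac52-2\zeta_2)H_{01}+(\tfrac78+3\zeta_2)H_{10}
+(\tfrac{27}8-3\zeta_2)H_{11}+(3\zeta_2-\tfrac{11}4)H_0\non\\
&-(\tfrac{195}{16}+3\zeta_2+3\zeta_3)H_1+5-3\zeta_3\,,\non\\
G_-={}&H_{001}-H_{010}+2H_{011}-H_{110}-2H_{111}+\tfrac32(H_{10}-H_{01})
-(\zeta_2+\tfrac12)H_1\,,\non\\
G_+={}&-3H_{010}-4H_{011}-4H_{101}+3H_{110}-2H_{111}-\tfrac32(H_{10}-H_{01})
\non\\
&+3\zeta_2H_0-\zeta_2H_1+\tfrac32-3\zeta_3\,.
\end{align}

We reduce all terms to two families of integrals,
\begin{equation}
C_v(N)=\int_0^1\frac{d\tau}{\bar\tau}\,2\cQ_NH_v\,,\qquad
E_v(N)=\int_0^1\frac{d\tau}{\tau}\,2\cQ_NH_v\,,
\end{equation}
and extend the notation linearly to $C[G]$ and $E[G]$. The average in
$\hat\gamma_3$ is then $\av{G_0}+E[G_-]+C[G_--G_+]$.

Legendre's equation reads
$\bar\tau^2\partial_\tau\tau\partial_\tau\cQ_N=\cQ_N/\xi$, and
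$\cQ_N\to-\frac12\ln\tau-S_1$ for $\tau\to0$. Two integrations by parts give
\begin{align}
&\av1=\xi\,,\qquad \av{H_0}=-2\xi S_1\,,\qquad \av{H_1}=\xi^2\,,\qquad
\av{H_{00v}}=\xi E_v\,,\qquad \av{H_{01v}}=\xi C_v\,,\non\\
&\av{H_{10v}}=\xi\big(\av{H_{0v}}+C_v\big)\,,\qquad
\av{H_{11v}}=\xi\big(\av{H_{1v}}+\av{H_v}-C_v\big)\,.
\end{align}
With these rules,
\begin{align}
\hat\gamma_2={}&24\zeta_2-48\zeta_3-3+60\xi^2+32\xi^3-16\xi C_\emptyset+16E_1\,,
\label{g2}\\
\av{G_0}={}&\xi\,(E_{01}-E_{10}+2E_{11}+5C_{01}-7C_{10})
+(2\xi^2+\tfrac32\xi)(E_1-3C_0)-\xi^2C_1\non\\
&+(\xi^3+\tfrac32\xi^2+4\zeta_2\xi)\,C_\emptyset
-\big[2\xi^4+4\xi^3+(\tfrac74+6\zeta_2)\xi^2+(6\zeta_2-\tfrac{11}2)\xi\big]S_1
\non\\
&-2\xi^5-7\xi^4-(\tfrac58+3\zeta_2)\xi^3
-(\tfrac{141}{16}+6\zeta_2+3\zeta_3)\xi^2+(5-3\zeta_3)\xi\,.
\label{G0}
\end{align}

It remains to expand $C_v$ and $E_v$ about $N=1$. For any function of $N$ let
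$X^\pm=X(N)\pm X(N-1)$. The contiguous relations of the Legendre functions are
$\tau\bar\tau\,\partial_\tau\cQ^+=N\cQ^-$ and
$\bar\tau\,\partial_\tau\cQ^-=N\cQ^+$. One integration by parts turns them into
\begin{align}
&C_\emptyset^+=\frac2{N^2}\,,\qquad
C_0^+=\frac{C_\emptyset^-}N-\frac{2S_1^+}{N^2}\,,\qquad
C_{0v}^+=-\frac{E_v^-}N\,,\qquad C_{1v}^+=-\frac{C_v^-}N\,,\non\\
&E_{0v}^-+C_{0v}^-=-\frac{E_v^+}N\,,\qquad
E_{1v}^-+C_{1v}^-=-\frac{C_v^+}N\,.
\label{rec}
\end{align}
In the relations for $0v$, the word $v$ must contain the letter 1.

The starting values at $N=\delta\to0$ follow from
$2\cQ_\delta=-H_0+\delta(H_{01}-H_{10}-2\zeta_2)+O(\delta^2)$:
\begin{align}
C_v(\delta)&=Z_{01v}+\delta\,(Z_{101v}-Z_{011v})+O(\delta^2)\,,\non\\
E_v(\delta)&=Z_{00v}+\delta\,(Z_{100v}-Z_{010v})+O(\delta^2)\,.
\label{start}
\end{align}
Here $Z_v=H_v(1)$, regularized by the shuffle product with $Z_0=Z_1=0$. These
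are multiple zeta values of weight at most six.

For example, $C_\emptyset(\delta)=\zeta_2-3\zeta_3\delta$. The first relation
in~(\ref{rec}) then gives
$C_\emptyset(1+\delta)=2-\zeta_2+(3\zeta_3-4)\delta$. Proceeding in order of
increasing word length, we obtain Table~\ref{tab}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{Values and derivatives at $N=1$, from Eqs.~(\ref{rec})
and~(\ref{start}).}
\label{tab}
\medskip
\begin{tabular}{lll}
\hline
 & value & derivative\\
\hline
$C_\emptyset$ & $2-\zeta_2$ & $3\zeta_3-4$\\
$C_0$ & $2\zeta_3-2\zeta_2$ & $-2\zeta_2+6\zeta_3-3\zeta_4$\\
$C_1$ & $2\zeta_2-\zeta_3-2$ & $6-2\zeta_2-6\zeta_3+4\zeta_4$\\
$E_1$ & $3\zeta_3-2\zeta_2$ & $2\zeta_2+6\zeta_3-10\zeta_4$\\
$C_{01}$ & $2\zeta_2-2\zeta_3-\frac34\zeta_4$ &
 $-4\zeta_2-4\zeta_3+8\zeta_4+\frac52\zeta_5$\\
$C_{10}$ & $2\zeta_2-4\zeta_3+\frac54\zeta_4$ &
 $-2\zeta_3+6\zeta_4-\frac{15}2\zeta_5+2\zeta_2\zeta_3$\\
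$E_{01}$ & $\frac52\zeta_4-2\zeta_3$ &
 $2\zeta_3+4\zeta_4-\frac{25}2\zeta_5+3\zeta_2\zeta_3$\\
$E_{10}$ & $4\zeta_3-\frac{11}2\zeta_4$ &
 $-4\zeta_3-6\zeta_4+\frac{35}2\zeta_5-3\zeta_2\zeta_3$\\
$E_{11}$ & $\frac94\zeta_4-2\zeta_3$ &
 $2\zeta_3+8\zeta_4-5\zeta_5-3\zeta_2\zeta_3$\\
$C_{001}$ & $2\zeta_3-\frac32\zeta_4-\frac92\zeta_5+2\zeta_2\zeta_3$ &
 $-4\zeta_3-\frac52\zeta_4+5\zeta_5+\frac{13}6\zeta_6$\\
$C_{010}$ & $-4\zeta_3+\frac52\zeta_4-2\zeta_5+2\zeta_2\zeta_3$ &
 $8\zeta_3+\frac72\zeta_4-15\zeta_5+4\zeta_2\zeta_3-3\zeta_3^2
 -\frac{25}{24}\zeta_6$\\
$C_{011}$ & $2\zeta_3-2\zeta_4+\frac{11}2\zeta_5-3\zeta_2\zeta_3$ &
 $-4\zeta_3-6\zeta_4+10\zeta_5+\frac92\zeta_3^2-\frac{11}2\zeta_6$\\
$C_{101}$ & $-2\zeta_2+2\zeta_3+\frac32\zeta_4-\frac92\zeta_5+2\zeta_2\zeta_3$ &
 $6\zeta_2+2\zeta_3-\frac{19}2\zeta_4-5\zeta_5-3\zeta_3^2+\frac{22}3\zeta_6$\\
$C_{110}$ & $-2\zeta_2+4\zeta_3-\frac52\zeta_4+3\zeta_5-\zeta_2\zeta_3$ &
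 $2\zeta_2-2\zeta_3-\frac72\zeta_4+15\zeta_5-4\zeta_2\zeta_3+\frac32\zeta_3^2
 -\frac{20}3\zeta_6$\\
$E_{001}$ & $-2\zeta_4+10\zeta_5-4\zeta_2\zeta_3$ &
 $2\zeta_4+15\zeta_5-6\zeta_2\zeta_3+\frac32\zeta_3^2-\frac{49}6\zeta_6$\\
$E_{010}$ & $6\zeta_4-4\zeta_2\zeta_3$ &
 $-6\zeta_4-5\zeta_5-2\zeta_2\zeta_3+3\zeta_3^2+\frac{49}4\zeta_6$\\
$E_{011}$ & $-\frac12\zeta_4-9\zeta_5+5\zeta_2\zeta_3$ &
 $\frac12\zeta_4-10\zeta_5+6\zeta_2\zeta_3-6\zeta_3^2+\frac{13}2\zeta_6$\\
$E_{110}$ & $\frac52\zeta_4-\frac{13}2\zeta_5+2\zeta_2\zeta_3$ &
 $-\frac52\zeta_4-15\zeta_5+4\zeta_2\zeta_3+\frac{247}{24}\zeta_6$\\
$E_{111}$ & $-2\zeta_4+4\zeta_5-\zeta_2\zeta_3$ &
 $2\zeta_4+10\zeta_5-\frac{37}3\zeta_6$\\
\hline
\end{tabular}
\end{table}

At $N=1$ we have $\xi=\frac12$, $\xi'=-\frac34$, $S_1=1$ and $S_1'=\zeta_2-1$.
The three contributions to $\hat\gamma_3'(1)/32$ are
\begin{align}
\av{G_0}'&=\tfrac{25}2\zeta_5-\zeta_2\zeta_3+6\zeta_4-\tfrac{35}8\zeta_3
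+\tfrac{57}{16}\zeta_2-\tfrac{457}{128}\,,\non\\
E[G_-]'&=\tfrac{587}{24}\zeta_6-\tfrac{27}2\zeta_3^2+40\zeta_5-11\zeta_2\zeta_3
-\tfrac{15}2\zeta_4-12\zeta_3-\zeta_2\,,\non\\
C[G_--G_+]'&=\tfrac{233}6\zeta_6+12\zeta_3^2-75\zeta_5+12\zeta_2\zeta_3
-\tfrac{97}2\zeta_4-\tfrac72\zeta_3+29\zeta_2+3\,.
\end{align}
The coefficients of $\kappa=\sum_n\kappa_na^n$ are therefore
\begin{align}
\kappa_1&=\zeta_2-\tfrac58\,,\qquad
\kappa_2=-5\zeta_4+\tfrac94\zeta_3+\tfrac58\zeta_2-\tfrac7{32}\,,\non\\
\kappa_3&=\tfrac{1519}{96}\zeta_6-\tfrac38\zeta_3^2-\tfrac{45}8\zeta_5
-\tfrac{25}2\zeta_4-\tfrac{159}{32}\zeta_3+\tfrac{505}{64}\zeta_2
-\tfrac{73}{512}\,.
\end{align}
We insert them in Eq.~(\ref{Kkappa}) and use $\zeta_2^2=\frac52\zeta_4$ and
$\zeta_2\zeta_4=\frac74\zeta_6$. The result is
$K=1+K_1a+K_2a^2+K_3a^3+O(a^4)$, with
\begin{align}
K_1&=2\zeta_2-\tfrac12\simeq2.78987\,,\non\\
K_2&=-5\zeta_4+\tfrac92\zeta_3+\tfrac14\zeta_2-\tfrac{11}{16}\simeq-0.27863\,,
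\non\\
K_3&=\tfrac{259}{48}\zeta_6-\tfrac34\zeta_3^2-\tfrac{45}4\zeta_5+9\zeta_2\zeta_3
-\tfrac{155}8\zeta_4-\tfrac{195}{16}\zeta_3+\tfrac{233}{16}\zeta_2
-\tfrac{25}{64}\simeq-1.5203\,.
\label{K123}
\end{align}
The coefficient $K_4$ is fixed in the same way by the fourth-order term of
$R$~\cite{Rratio} and the recently completed four-loop kernel~\cite{GMSY}. We
have not evaluated it.

\section{Tests of the calculation}

At first order $K$ can be calculated directly, with the full mass dependence.
Let
\begin{equation}
\rho=\frac{m^2}{Q^2}\,,\qquad \beta=\sqrt{1-4\rho}\,,\qquad
\ell=\ln\frac{1+\beta}{1-\beta}\,,\qquad R_0=\beta(1+2\rho)\,,
\end{equation}
and write $f=R_0\,\delta(1-z)+af_1+\dots$. The hard-photon spectrum, for
$z<1-2w$, is
\begin{equation}
f_1=\frac{\big[1+z^2-4\rho z(1-z)-8\rho^2z^2\big]\ell
-\beta\,(1+z^2+4\rho z^2)}{1-z}\,.
\label{f1}
\end{equation}
Virtual and soft photons add $R_0\,\eta^{\rm V+S}\delta(1-z)$. The function
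given in~\cite{CGKR} is $\eta^{\rm V+S}=[(1+\beta^2)\ell/\beta-2]\ln2w+V$, where
\begin{equation}
V=\frac\ell\beta\Big[\frac52-4\rho-\frac{3\rho}{1+2\rho}\Big]-2+\ln\rho
-\frac{1+\beta^2}\beta\Big[2\Li_2\Big(\frac{2\beta}{1+\beta}\Big)-\frac{\pi^2}2
+\ell\ln\frac{1+\beta}2\Big].
\end{equation}
At fixed $Q^2$ the integral over $z$ is elementary, and the cutoff $w$ cancels.
We find $K=R_0[1+aK_1(\rho)]$, with
\begin{equation}
K_1(\rho)=V+\frac{\frac32\beta(1+4\rho)-(\frac32+2\rho-12\rho^2)\,\ell}
{\beta(1+2\rho)}\,.
\label{K1rho}
\end{equation}
For $\rho\to0$ the two terms tend to $\frac32L-2+2\zeta_2$ and
$\frac32-\frac32L$. Their sum is the $K_1$ of Eq.~(\ref{K123}).

Two tests apply to the higher orders. Charge conservation requires
$\hat\gamma_2(1)=\hat\gamma_3(1)=0$, and both follow exactly from
Eqs.~(\ref{ghat}), (\ref{g2}), (\ref{G0}) and the values in Table~\ref{tab}.

The dependence on $N$ is tested by continuing the recurrences~(\ref{rec}) to
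$N=3$ and solving Eq.~(\ref{recip}). The two- and three-loop coefficients of
$-\gamma_S(3)$, in powers of $a/4$, come out as $-4.71065$ and $28.3536$. They
agree with the known $C_F^2$ and $C_F^3$ moments~\cite{MVV}, which are
$-\frac{2035}{432}$ and $\frac{110}3\zeta_3-\frac{244505}{15552}$.

Equation~(\ref{taylor}) itself is tested at second order in the next section,
where the electron pair term is obtained by two methods.

\section{Lepton pairs and vacuum polarization}

Vacuum polarization of the photon with virtuality $s'$ belongs to $W$. At order
$a^2$ the function $f$ also receives a contribution from real and virtual
electron pairs attached to the muon line. We sum over both and take $m_e\ll m$.
With $p(z)=(1+z^2)/(1-z)$, we shall need
\begin{equation}
\int_0^1\!dz\,p\ln z=\tfrac54-2\zeta_2\,,\quad
\int_0^1\!dz\,p\ln^2z=4\zeta_3-\tfrac94\,,\quad
\int_0^1\!dz\,p\ln z\ln(1-z)=2\zeta_3+\tfrac32\zeta_2-3\,.
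\label{ints}
\end{equation}

The $\overline{\rm MS}$ coupling is now
$\bar a(\mu^2)=a+\frac13a^2\ln(\mu^2/m_e^2)$. Let $\gamma_1$ and $c_1$ be the
one-loop coefficients of $\gamma_T$ and $c$. To second order,
\begin{equation}
\partial_\cL F=\big[2\gamma_T(N,\bar a(s'))+\tfrac13\bar a^2c_1(N)\big]F\,.
\end{equation}
Equation~(\ref{taylor}) still holds. In an expansion in $\bar a(Q^2)$, its terms
with $n=0,1,2$ add to $K_2$ the amount
\begin{equation}
k_e=r_e-2\gamma_e'(1)-\tfrac13c_1'(1)+\tfrac13\gamma_1''(1)\,.
\end{equation}
Here $r_e=\zeta_3-\frac{11}8$ is the light-fermion term of $R$~\cite{Rratio}.

The function $\gamma_e$ is the moment of the pair kernel, which for $z<1$ is
$-\frac14[(\frac{10}9+\frac23\ln z)\,p+\frac43(1-z)]$~\cite{AM}. Hence
$\gamma_e'(1)=\frac5{18}+\frac59\zeta_2-\frac23\zeta_3$. The one-loop kernel is
$p/2$, so $\gamma_1''(1)=2\zeta_3-\frac98$.

For $c_1$ we start from the massless limit of Eq.~(\ref{f1}), which is
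$p\,(\cL+\ln z-1)$. We subtract the one-loop fragmentation functions of the two
muons, $p\,[\cL-2\ln(1-z)-1]$~\cite{MN}. The remainder, $p\,[\ln z+2\ln(1-z)]$,
gives $c_1'(1)=8\zeta_3+3\zeta_2-\frac{33}4$. In terms of the on-shell coupling,
the electron pair contribution to the coefficient of $a^2$ is thus
\begin{equation}
K_2^{e}=\frac{K_1}3\ln\frac{Q^2}{m_e^2}+k_e\,,\qquad
k_e=\tfrac13\zeta_3-\tfrac{19}9\zeta_2+\tfrac49\simeq-2.6275\,.
\label{Ke}
\end{equation}

The same result follows from a dispersion relation, with no use of
Eq.~(\ref{fact}). Let $a\,k(\lambda^2)$ be the first-order correction to $K$ for
massless muons and a photon of mass $\lambda$, and write
\begin{equation}
\int_0^\infty\frac{d\lambda^2}{\lambda^2}\Big(\frac{\lambda^2}{Q^2}\Big)^u
k(\lambda^2)=\frac{K_1}u+M+O(u)\,.
\end{equation}
Integration over the electron pair spectrum gives $k_e=\frac13M-\frac59K_1$. The
same relation for $R$ shows that the inclusive rate contributes
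$3r_e+\frac54$ to $M$.

The rest comes from real emission. Let $g(z,\epsilon)$ be its spectrum, with
$\epsilon=\lambda^2/s'$. Holding $Q^2$ fixed instead of $s'$ changes the integral
above by
\begin{equation}
\int_0^1dz\,(z^{-u}-1)\int d\epsilon\;\epsilon^{u-1}g(z,\epsilon)\,.
\end{equation}
Only the limit $\epsilon\to0$ is needed. The matrix element for a massive
photon~\cite{DMW} gives $g\to p\ln[(1-z)^2/\epsilon]-2(1-z)$. The contribution to
$M$ is then
\begin{equation}
\int_0^1dz\,\Big\{\tfrac12p\ln^2z-2\big[p\ln(1-z)-1+z\big]\ln z\Big\}
=\tfrac{27}8-3\zeta_2-2\zeta_3\,.
\end{equation}
Altogether $M=\zeta_3-3\zeta_2+\frac12$, which reproduces Eq.~(\ref{Ke}).

An experiment may prefer to keep only events with exactly two muons. At second
order the purely photonic corrections then evolve with the kernel
$(a/2)^2P^\gamma$ of~\cite{AM}, where for $z<1$
\begin{equation}
P^\gamma=2p\,\big[\ln z\ln(1-z)-\ln^2z-\Li_2(1-z)\big]
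+\tfrac12(1+z)\ln^2z+2z\ln z-3z+2\,.
\end{equation}
Its logarithmic moment is
\begin{equation}
J=\int_0^1dz\,\ln z\,P^\gamma
=27\zeta_4-12\zeta_3-\tfrac{15}2\zeta_2+\tfrac{135}{16}\,.
\end{equation}
The $a^2$ term of $R$ must be replaced by its two-muon cut. From the high-energy
limit given in~\cite{Oni}, its photonic part $r_\gamma$ and its muon loop part
$r_\mu$ are
\begin{align}
r_\gamma&=\tfrac{357}{32}-\tfrac{15}4\zeta_2-\zeta_3+\tfrac{19}4\zeta_4
-6\zeta_2\ln2-\big(\tfrac{13}8-\tfrac32\zeta_2+\zeta_3\big)L\,,\non\\
r_\mu&=-\tfrac1{18}L^3+\tfrac{19}{36}L^2
+\big(\tfrac23\zeta_2-\tfrac{265}{108}\big)L+\tfrac{383}{54}-\tfrac{11}3\zeta_2\,.
\end{align}
The muon loop is purely virtual, so $r_\mu$ is simply added to $K$.

The first moment of the photonic kernel no longer vanishes. It is of order
$a^2$, however, and at this order it affects only the term $n=0$ of
Eq.~(\ref{taylor}). With $\gamma_1'(1)=\frac58-\zeta_2$ we obtain, in place of
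$K_2$,
\begin{align}
K_2^{\gamma}&=r_\gamma-\tfrac32\gamma_1'(1)+4\gamma_1'(1)^2-\tfrac12J\non\\
&=\tfrac54\zeta_4+5\zeta_3-\tfrac72\zeta_2-6\zeta_2\ln2+\tfrac{121}{16}
-\big(\tfrac{13}8-\tfrac32\zeta_2+\zeta_3\big)L\simeq2.3273-0.3597\,L\,.
\end{align}
The surviving logarithm is due to the rejected four-muon events.

In applications the first order should be kept exact in $m^2/Q^2$ and $Q^2/s$.
For the two-muon sample this leads to
\begin{equation}
Q^2\frac{d\sigma}{dQ^2}=R_0W(Q^2)+a\int_0^1dz\,W(Q^2/z)\,f_1
+a^2\,W(Q^2)\big[K_2^\gamma+K_2^e+r_\mu\big]+\dots\,,
\label{match}
\end{equation}
where $f_1$ includes its soft and virtual part. Higher-order ISR and vacuum
polarization can be kept in $W$ in the first two terms. In the last term they
matter only at the next order.

As an illustration take $Q^2=0.6~{\rm GeV}^2$, near the $\rho$ resonance.
Equation~(\ref{K1rho}) gives $K_1(\rho)\simeq3.06$. This is a correction of
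0.7\%, of the size found without angular cuts in~\cite{CGKR}. At second order
$K_2^\gamma\simeq0.89$, $r_\mu\simeq0.52$ and $K_2^e\simeq10.99$. Their sum
changes the spectrum by $6.7\times10^{-5}$, mostly through electron pairs.

The quenched third-order term is $-1.9\times10^{-8}$. It shows that the photonic
series is well behaved, but it does not set the accuracy of Eq.~(\ref{match}).
That is limited by second-order terms suppressed by powers of $m^2/Q^2$ or
$Q^2/s$, which may carry logarithms and which we have not calculated. Hadronic
and $\tau$ loops inside the FSR correction are omitted as well. So are
third-order terms with additional lepton loops, in which the running of the
coupling brings back a dependence on $L$.

\section{Summary and Conclusions}

We have extended the FSR correction to the two-step process of~\cite{CGKR} from
first order to all orders of quenched QED, for $m_\mu^2\ll Q^2\ll s$. The
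derivation uses collinear factorization, with its usual power counting, and
charge conservation. The muon mass logarithms cancel, and the correction factor
is $K=R/[1+2\gamma_T'(1)]$. Its coefficients are given in closed form through
third order in Eq.~(\ref{K123}). At second order we have added electron pairs
and muon loops, and treated the sample with exactly two muons.
Equation~(\ref{match}) combines these terms with the exact first order.

The cancellation relies on a scale-invariant spectrum of virtual photons and on
summing over FSR. It does not hold at $\Phi$-factories, where $Q^2$ is comparable
to $s$, nor under cuts on the muon energies or a veto on additional photons.
Those cases require a Monte Carlo calculation. For the final-state part of such
a calculation, at NNLO or beyond, the present formulae provide an analytic
benchmark.

\end{document}
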